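# When is the coefficient algebra Cartan in a Cuntz–Pimsner algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito proved that $C_0(X)$ is a Cartan subalgebra of the Kajiwara–Watatani algebra of a rational map exactly when $X$ contains no branch point. We solve the same problem for every C\*-correspondence over every C\*-algebra. For commutative coefficients, the Cartan correspondences are exactly those of topologically free partial local homeomorphisms twisted by line bundles, and the conditional expectation axiom is redundant. For rational maps with branch points, we determine the subalgebra generated by the normalizers.

## 1. Introduction

Let $A\subseteq B$ be C\*-algebras. An element $n\in B$ is a *normalizer* if $nAn^*\cup n^*An\subseteq A$. We call $A$ *regular* if it contains an approximate unit of $B$ and its normalizers generate $B$. Following Exel [Ex], $A$ is *Cartan* if it is regular, is the range of a faithful conditional expectation, and satisfies

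> **(Max)** every bounded $A$-bimodule map from an ideal of $A$ into $B$ has range in $A$.

For commutative regular $A$, (Max) says that $A$ is maximal abelian. Indeed, the range of such a map commutes with $A$, and each $b$ commuting with $A$ gives the bimodule map $a\mapsto ab$. So in the commutative case this is Renault's definition [Re].

### Previous results

* Kajiwara and Watatani associated a Cuntz–Pimsner algebra $\mathcal O_R(X)$ to a rational map $R$ on its Julia set, its Fatou set or the sphere [KW1]. They showed that $C(X)$ is maximal abelian in the Julia case [KW2]. Ito [I1] proved that $C_0(X)$ is Cartan if and only if $X$ contains no branch point.
* Ito [I2] treated iterated function systems of embeddings. Under assumptions that include the open set condition, essential freeness and a continuous common left inverse, $C(X)$ is Cartan if and only if the graphs of the maps are disjoint.
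* For partial local homeomorphisms, $C_0(X)$ is Cartan if and only if the map is topologically free; see Bardadyn, Kwaśniewski and Lebedev [BKL]. Groupoid models for twists by line bundles go back to [DKM]. Kettner [Ke] recognizes twisted topological correspondences by Cartan subalgebras of $\mathcal K(E)$, which is a different inclusion.
* Kwaśniewski and Meyer [KM] characterize noncommutative Cartan inclusions as reduced crossed products by closed, purely outer inverse semigroup actions. This does not say for which correspondences the coefficient algebra is regular, and regularity is the axiom that fails in [I1].

### New results

Let $E$ be a C\*-correspondence over $A$ with left action $\varphi$. Let $J=\varphi^{-1}(\mathcal K(E))\cap(\ker\varphi)^\perp$, and let $\mathcal O_E$ be Katsura's Cuntz–Pimsner algebra [Ka]. We assume no separability, fullness, injectivity or nondegeneracy.

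Call an ideal $I\subseteq A$ a *chart* if $\varphi$ maps $I$ isomorphically onto
$$\mathcal K(IE)=\overline{\operatorname{span}}\{\theta_{\xi,\eta}:\xi,\eta\in IE\}.$$
Call $E$ *étale* if the submodules $IE$, with $I$ a chart, span a dense subspace of $E$.

**Theorem A.** *$A$ is a Cartan subalgebra of $\mathcal O_E$ if and only if:*

* (a) *$E$ is étale;*
* (b) *there is a conditional expectation $\mathcal K(E)\to\varphi(J)$;*
* (c) *no nonzero ideal of $A$ is isomorphic, as a correspondence, to a closed sub-bimodule of $E^{\otimes k}$ for any $k\ge1$.*

Now let $X$ be locally compact Hausdorff. Let $U\subseteq X$ be open, $\sigma:U\to X$ a local homeomorphism, and $L$ a Hermitian line bundle over $U$. Define $E(\sigma,L)$ as the completion of $C_c(U,L)$ for
$$(a\xi b)(x)=a(x)\xi(x)b(\sigma x),\qquad \langle\xi,\eta\rangle(y)=\sum_{\sigma x=y}\langle\xi(x),\eta(x)\rangle .$$
Call $\sigma$ *topologically free* if the fixed point set of $\sigma^k$ has empty interior for each $k\geq1$.

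**Theorem B.** *For any C\*-correspondence $E$ over $C_0(X)$, the following are equivalent.*

1. *$C_0(X)$ is Cartan in $\mathcal O_E$.*
2. *$C_0(X)$ is regular and maximal abelian in $\mathcal O_E$.*
3. *$E\cong E(\sigma,L)$ for some $L$ and some topologically free $\sigma$.*

The implication (3)⇒(1) is essentially known from the groupoid models cited above. What is new is that there are no other examples, even when no expectation is assumed.

Consider a topological quiver [MT]. It consists of a locally compact Hausdorff space $Y$, continuous maps $r,s:Y\to X$, and inner regular Radon measures $\lambda_x$ with support $s^{-1}(x)$, such that $x\mapsto\int f\,d\lambda_x$ is continuous for $f\in C_c(Y)$. Its correspondence is the completion of $C_c(Y)$, with $afb=(a\circ r)f(b\circ s)$ and $\langle f,g\rangle(x)=\int\bar fg\,d\lambda_x$.

**Corollary C.** *For a topological quiver, $C_0(X)$ is Cartan in $\mathcal O_E$ if and only if there is an open set $Y_0\subseteq Y$ such that:*

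* *$\lambda_x(Y\setminus Y_0)=0$ for all $x$;*
* *$r|_{Y_0}$ is a homeomorphism onto an open subset of $X$;*
* *$s\circ(r|_{Y_0})^{-1}$ is a topologically free local homeomorphism.*

This contains the main theorem of [I1] and settles the problem of [I2] for arbitrary iterated function systems (Section 6).

Finally, let $R$ be rational of degree at least $2$, and let $X\ne\emptyset$ be its Julia set, its Fatou set or the sphere. Near a critical point $c$ of local degree $2$ there is a unique holomorphic involution $\tau_c\neq\mathrm{id}$ with $R\circ\tau_c=R$. Let $G_0$ be the groupoid of germs on $X$ generated by the restrictions of $R$ to open sets on which it is injective. This is the groupoid of the unbranched part of $R$ (compare [DM]). Let $G$ be generated by $G_0$ and the germs of all $\tau_c$ with $c\in X$.

**Theorem D.** *The normalizers of $C_0(X)$ in $\mathcal O_R(X)$ generate a canonical copy of $C^*_r(G)$. This is the largest intermediate C\*-algebra in which $C_0(X)$ is Cartan. It equals $C_r^*(G_0)$ if and only if $X$ contains no critical point of local degree exactly $2$.*

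## 2. Preliminaries

Write $B=\mathcal O_E$ and regard $A$ and $E$ as subspaces of $B$. Products of subspaces denote closed linear spans, and "span" refers to closed spans. We use these facts from [Ka].

* $E^j\cong E^{\otimes j}$, where $E^0=A$. The isomorphism $\mathcal K(E)\cong EE^*$ sends $\varphi(a)$ to $a$ for $a\in J$, and $A\cap EE^*=J$.
* The spectral subspace $B_k$ of the gauge action is spanned by the spaces $E^iE^{j*}$ with $i-j=k$. In particular $B_k=E^kB_0$ for $k\geq0$.
* The Fourier projections $\Phi_k:B\to B_k$ are completely contractive $A$-bimodule maps. Each $b$ lies in the span of the $\Phi_k(b)$.
* A gauge-invariant ideal meeting $A$ trivially is zero [Ka, Theorem 6.4].

If $F$ is a closed subspace with $FF^*F\subseteq F$, then $FF^*$ has an approximate unit consisting of contractive finite sums $\sum_i\xi_i\xi_i^*$ with $\xi_i\in F$. We call it a *standard approximate unit*. It is a left approximate unit for $F$.

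A *slice* is a closed $A$-sub-bimodule $M\subseteq B$ with $MM^*\cup M^*M\subseteq A$. Then $I_M=MM^*$ is an ideal of $A$ and $I_MM=M$. Products and adjoints of slices are slices, and elements of slices are normalizers. If $A$ contains an approximate unit of $B$, each normalizer $n$ lies in the slice $AnA$. In that case $A$ is regular exactly when slices span $B$.

For a slice $M\subseteq E^j$ we have $M\subseteq I_ME^j=M(M^*E^j)\subseteq M$, so
$$M=I_ME^j.\tag{1}$$
If $j=1$, then $I_M\subseteq A\cap EE^*=J$, and (1) shows that $I_M$ is a chart. Conversely, a chart $I$ lies in $J$, so $(IE)(IE)^*=I$ and $IE$ is a slice. Thus **$E$ is étale exactly when it is spanned by the slices it contains**. In that case $JE=E$.

Let $Z$ be the centre of $A^{**}\subseteq B^{**}$, and let $z_M\in Z$ be the support projection of $I_M$. A slice $M$ induces a Boolean isomorphism $\vartheta$ from the projections of $Z$ below $z_{M^*}$ onto those below $z_M$, such that
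$$mp=\vartheta(p)m\qquad(m\in M).\tag{2}$$
Indeed, let $\vartheta(p)$ be the unit of the weak\* closed ideal of $A^{**}$ generated by $MpM^*$. Then $\vartheta(p)mp=mp$ and $\vartheta(p)m(1-p)=0$. The same construction for $M^*$ gives the inverse.

If $\phi:I\to B$ is a bounded bimodule map on an ideal, then $t=\phi^{**}(1_{I^{**}})$ commutes with $A^{**}$, and $\phi(a)=ta$ for $a\in I$. We say that $t$ *implements* $\phi$.

**Lemma 2.1.** *Condition (c) holds if and only if every bounded bimodule map $\phi:I\to E^k$, with $I$ an ideal and $k\ge1$, is zero.*

*Proof.* One direction is clear. Assume (c), and let $t$ implement $\phi$. Then $t^*t\in Z$, and $t^*t\,a^*b=\phi(a)^*\phi(b)\in I$ for $a,b\in I$. Hence $|t|I\subseteq I$. The map $|t|a\mapsto ta$ extends to an inner-product-preserving bimodule map from the ideal $\overline{|t|I}$ into $E^k$. By (c) this ideal is zero, so $\phi=0$. ∎

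## 3. Theorem A: necessity

The first lemma is in the spirit of the uniqueness arguments in [Ex, KM].

**Lemma 3.1.** *Assume (Max). If $M$ is a slice and $T:M\to B$ is a completely contractive bimodule map, then $T(M)\subseteq M$.*

*Proof.* Let $e_\lambda=\sum m_im_i^*$ be a standard approximate unit of $I_M$, and put $t_\lambda=\sum T(m_i)m_i^*$. Then $\|t_\lambda\|\le1$, and $t_\lambda m=T(e_\lambda m)\to T(m)$ for $m\in M$. So $\phi(a)=\lim t_\lambda a$ defines a bounded map $I_M\to B$ with $\phi(mm'^*)=T(m)m'^*$. This formula shows that $\phi$ is a bimodule map.

By (Max), $T(m)m'^*\in A$. Hence $T(mm'^*m'')=T(m)m'^*m''\in M$. Since $M=MM^*M$, the claim follows. ∎

**Lemma 3.2.** *Let $P:B_0\to A$ be a conditional expectation and $k\geq1$. There is a completely contractive bimodule projection $Q_k:B_k\to E^k$ with*
$$Q_k(\xi c)=\xi P(c),\qquad \xi^*Q_k(b)=P(\xi^*b)\qquad(\xi\in E^k,\ c\in B_0,\ b\in B_k).$$

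*Proof.* Let $e_\lambda=\sum\xi_i\xi_i^*$ be a standard approximate unit of $E^kE^{k*}$. The maps $b\mapsto\sum\xi_iP(\xi_i^*b)$ are complete contractions $B_k\to E^k$. Since $\xi_i^*\xi\in A$, they send $\xi c$ to $e_\lambda\xi P(c)$, which tends to $\xi P(c)$. They therefore converge pointwise on $B_k=E^kB_0$. The remaining assertions follow from the formula for $Q_k(\xi c)$. ∎

**Proposition 3.3.** *Suppose that $A$ is regular, satisfies (Max), and is the range of a conditional expectation $P:B_0\to A$, not necessarily faithful. Then (a), (b) and (c) hold.*

*Proof.* The map $T=Q_1\Phi_1$ is a completely contractive bimodule projection of $B$ onto $E$. By Lemma 3.1, $T(M)\subseteq M\cap E$ for every slice $M$. Slices span $B$, so the slices $M\cap E$ span $E$. This proves (a).

Now $JE=E$, so $P(EE^*)=P(JEE^*)\subseteq J$. This proves (b).

By (Max), a bounded bimodule map from an ideal into $E^k$ has range in $A\cap B_k=0$. This proves (c). ∎

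## 4. Theorem A: sufficiency

Assume (a). Then $AE=E=EA$, so $A$ contains an approximate unit of $B$. Each $E^j$ is spanned by slices. Hence $B$ is spanned by *homogeneous* slices, meaning slices contained in some $B_k$. In particular $A$ is regular.

**Step 1: an expectation with values in $A^{**}$.** This step uses only (a). It is a concrete version of the weak conditional expectation of [BEM].

For a finite partition $\mathcal Q$ of $1$ into projections of $Z$, put $P_{\mathcal Q}(b)=\sum_{p\in\mathcal Q}pbp$. Direct the partitions by refinement.

Let $M\subseteq E^j$ be a slice and let $b=m\eta^*$, with $m\in M$ and $\eta\in E^j$. For an approximate unit $(e_\lambda)$ of $I_M$, equation (1) gives $be_\lambda=m(e_\lambda\eta)^*\in I_M$. Thus $bz_M\in A^{**}$. Also $b=z_Mb$. Therefore $P_{\mathcal Q}(b)=bz_M$ whenever $\mathcal Q$ refines $\{z_M,1-z_M\}$.

Such elements $b$ span $B_0$. So the norm limit $P(b)=\lim_{\mathcal Q}P_{\mathcal Q}(\Phi_0b)$ exists for all $b\in B$. The map $P:B\to A^{**}$ is a gauge-invariant, completely positive, contractive $A$-bimodule map. It fixes $A$, and
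$$P(m\eta^*)=m\eta^*z_M\qquad(m\in M\subseteq E^j,\ \eta\in E^j).\tag{3}$$
For every homogeneous slice $M$ we also have
$$P(mbm'^*)=mP(b)m'^*\qquad(m,m'\in M,\ b\in B).\tag{4}$$
To see this, we may assume $b\in B_0$. Choose $\mathcal Q$ refining $\{z_{M^*},1-z_{M^*}\}$ and $\mathcal Q'$ refining $\{z_M,1-z_M\}$, such that their members below $z_{M^*}$ and $z_M$ correspond under $\vartheta$. By (2), $P_{\mathcal Q'}(mbm'^*)=mP_{\mathcal Q}(b)m'^*$. Both partitions can be taken arbitrarily fine, which gives (4).

**Step 2: (b) implies $P(B)\subseteq A$.** Let $P_1:EE^*\to J$ be a conditional expectation. Fix a slice $M\subseteq E$, elements $m\in M$ and $\eta\in E$, and an approximate unit $(e_\lambda)$ of $I_M\subseteq J$.

For $b=m\eta^*$ we have $P_1(b)\in I_M$ and $be_\lambda\in I_M$. Hence
$$P_1(b)=\lim P_1(be_\lambda)=\lim be_\lambda=bz_M=P(b).$$
So $P(EE^*)\subseteq A$.

Suppose inductively that $P(E^jE^{j*})\subseteq A$, and let $b=mc\eta^*$ with $c\in E^jE^{j*}$. Then $P(b)=z_MP(b)=P(b)z_M$. Since $e_\lambda\eta\in M$, equations (4) and (3) give, with weak\* limits,
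$$P(b)=\lim P\big(mc(e_\lambda\eta)^*\big)=mP(c)\eta^*z_M=P\big(mP(c)\eta^*\big)\in A.$$
These $b$ span $E^{j+1}E^{(j+1)*}$. Thus $P$ is a conditional expectation onto $A$.

**Step 3: $P$ is faithful.** The set $\{b:P(b^*b)=0\}$ is a closed left ideal. By (4) it is stable under right multiplication by homogeneous slices, so it is an ideal. It is gauge-invariant and meets $A$ trivially, so it is zero.

**Step 4: (c) implies (Max).** Let $\phi:I\to B$ be a bounded bimodule map. Composing with the $\Phi_k$, we may assume that its range lies in one $B_k$. Replacing $\phi$ by $a\mapsto\phi(a^*)^*$ if necessary, we may assume $k\geq0$. Let $t$ implement $\phi$.

If $k=0$, then $\phi(a)=ta$ commutes with $Z$. Hence $\phi(a)=P(\phi(a))\in A$.

Let $k\geq1$. We show that $\phi=0$. Fix a slice $M\subseteq E^j$ and a standard approximate unit $e_\lambda=\sum m_i^*m_i$ of $M^*M$. The elements $t_\lambda=\sum m_i^*tm_i$ have norm at most $\|t\|$. As $t$ commutes with $MM^*$,
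$$t_\lambda\, m^*am'=e_\lambda\, m^*\phi(a)m'\longrightarrow m^*\phi(a)m'\qquad(m,m'\in M,\ a\in I).$$
So $m^*am'\mapsto m^*\phi(a)m'$ extends to a bounded bimodule map from the ideal $M^*IM$ to $B_k$. By Lemma 2.1, its composite with $Q_k$ is zero.

Since $II_M=I_MI$, we have $\phi(I)I_M=I_M\phi(I)$. Together with (1), this gives $E^{j*}\phi(I)M=M^*\phi(I)M$. So $Q_k$ vanishes on $E^{j*}\phi(I)M$, and Lemma 3.2 yields
$$P(\zeta^*\phi(a)m')=0\qquad(\zeta\in E^{j+k},\ a\in I,\ m'\in M).$$
For $m,m''\in M$, equation (4) now gives
$$P(m\zeta^*\phi(a))\,m'm''^*=mP(\zeta^*\phi(a)m')m''^*=0.$$
Since $P(m\zeta^*\phi(a))$ lies in $I_M$, it is zero. As $j$ and $M$ vary, the elements $m\zeta^*$ span $B_{-k}$, which contains $\phi(a)^*$. Thus $P(\phi(a)^*\phi(a))=0$, and $\phi(a)=0$ by Step 3.

Together with Proposition 3.3, this proves Theorem A. ∎

## 5. Proof of Theorem B

In this section $A=C_0(X)$.

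**Lemma 5.1.** *$E$ is étale if and only if $E\cong E(\sigma,L)$ for some $\sigma:U\to X$ and $L$. In that case $J=C_0(U)$, condition (b) holds, and (c) is equivalent to topological freeness of $\sigma$.*

*Proof.* Suppose $\sigma$ is injective on an open set $V\subseteq U$. For $\xi,\eta\in C_0(V,L)$, the operator $\theta_{\xi,\eta}$ on $E(\sigma,L)$ is multiplication by $x\mapsto\langle\eta(x),\xi(x)\rangle$. So $C_0(V)$ is a chart, and $E(\sigma,L)$ is étale.

Conversely, let $E$ be étale, with charts $C_0(V_i)$, and put $U=\bigcup V_i$. Each $C_0(V_i)E$ is an imprimitivity bimodule between $C_0(V_i)$ and an ideal of $A$. An imprimitivity bimodule between commutative C\*-algebras is the section module of a line bundle, with the right action twisted by a homeomorphism of the spectra (see [Ra]). Thus $C_0(V_i)E\cong E(\sigma_i,L_i)$ for an open embedding $\sigma_i:V_i\to X$.

Over $V_i\cap V_j$, both models describe $C_0(V_i\cap V_j)E$. Hence $\sigma_i=\sigma_j$ there, and the identity map of this bimodule gives unitary identifications $L_i\cong L_j$ satisfying the cocycle identity. Gluing gives $\sigma$ and $L$ on $U$.

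Partitions of unity identify $C_c(U,L)$ with a dense sub-bimodule of $E$. Given $\xi,\eta\in C_c(U,L)$, choose finitely many real $h_i\in C_c(V_i)$ with $\sum h_i^2=1$ on their supports. Then $\langle\xi,\eta\rangle=\sum\langle h_i\xi,h_i\eta\rangle$, which is the inner product of $E(\sigma,L)$.

We have $C_0(U)\subseteq J\subseteq EE^*=C_0(U)EE^*$. So an approximate unit of $C_0(U)$ is one for $J$, and $J=C_0(U)$.

For (b), use the map $P$ of Step 1. Let $m\in C_c(V,L)$ with $\sigma|_V$ injective, and choose a real $h\in C_c(V)$ with $hm=m$. As $A^{**}$ is commutative, for $\eta\in E$ we get
$$P(m\eta^*)=hP(m\eta^*)=P(m\eta^*h)=m(h\eta)^*\in J.$$
So $P$ restricts to a conditional expectation $EE^*\to J$.

Finally, $E^{\otimes k}\cong E(\sigma^k,L_k)$, where $L_k=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{k-1})^*L$. Its elements are continuous sections. An element $\xi$ in the range of a bimodule map from an ideal satisfies $a\xi=\xi a$ for all $a\in A$. So $\sigma^k$ is the identity on the open set $\{\xi\neq0\}$. Conversely, suppose $\sigma^k$ is the identity on a nonempty open set $V$. Shrinking $V$ so that $L_k|_V$ is trivial, we get $C_0(V,L_k)\cong C_0(V)$ as correspondences. ∎

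Theorem A and Lemma 5.1 give (1)⇔(3), and (1)⇒(2) is trivial. By Proposition 3.3 and Theorem A, the next result gives (2)⇒(1).

**Proposition 5.2.** *If $A=C_0(X)$ is regular and maximal abelian in $B$, then there is a conditional expectation $B_0\to A$.*

*Proof.* Write $J=C_0(U)$. The minimal projections of $A^{**}$ are the projections $p_x$, $x\in X$, with $ap_x=a(x)p_x$. We will show that $p_xB_0p_x=\mathbb Cp_x$.

By Lemma 3.1, $\Phi_1$ preserves every slice. Hence $B_1$ is spanned by the normalizers it contains. By (2), if $n$ is a normalizer and $p_xn\ne0$, then $p_xn=np_y$ for a unique $y$. Consequently, for $\xi\in E$, the element $p_x\xi$ is the norm limit of the finite sums $\sum_{y\in F}p_x\xi p_y$.

*Points outside $U$.* Let $x\notin U$, and consider the Fock representation on $\bigoplus_{j\geq0}E^{\otimes j}\otimes_A\mathbb C_x$. The covariance defect of $a\in J$ is $a(x)$ times the projection onto the vacuum vector $\Omega$, so it vanishes. We therefore get a representation of $B$ with $E^*\Omega=0$, and hence $B_{-1}\Omega=0$. For a normalizer $n\in B_1$, it follows that $(nn^*)(x)=\|n^*\Omega\|^2=0$. So $p_xE=0$. Put $\mathcal V_x=\emptyset$.

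*Points of $U$.* Let $x\in U$ and $H_{x,y}=\{p_x\xi p_y:\xi\in E\}$. If $w\in H_{x,y}$ and $w'\in H_{x,y'}$, then
$$w^*w'\in p_yA^{**}p_{y'}=\delta_{y,y'}\mathbb Cp_y.$$
We have $p_x=p_xa$ for some $a\in J\subseteq EE^*$. So there are finitely many $w_i\in H_{x,y_i}$ and $\eta_i\in E$ with $\|p_x-\sum w_i\eta_i^*\|<1$.

Gram–Schmidt gives a finite set $\mathcal V_x$ of elements $v\in H_{x,y(v)}$ whose span contains the $w_i$ and which satisfy $v^*v'=\delta_{v,v'}p_{y(v)}$. The projection $q=p_x-\sum_vvv^*$ satisfies $q=q(p_x-\sum w_i\eta_i^*)$, so $q=0$. Also $v^*E\subseteq p_{y(v)}A^{**}=\mathbb Cp_{y(v)}$. Thus
$$p_x=\sum_{v\in\mathcal V_x}vv^*,\qquad p_xE\subseteq\operatorname{span}\mathcal V_x.\tag{5}$$

*A finiteness argument.* For $x\in X$, a *path* of length $j\geq1$ from $x$ is a product $\mu=v_1\cdots v_j$ with $v_1\in\mathcal V_x$ and $v_{i+1}\in\mathcal V_{y(v_i)}$. The path of length $0$ is $p_x$. There are finitely many paths of each length, and by (5) the span of those of length $j$ contains $p_xE^j$.

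The relations above show that the elements $\mu\nu^*$, with $\mu,\nu$ paths from $x$ of equal length at most $N$, span a finite-dimensional C\*-algebra with unit $p_x$. Hence $p_xB_0p_x$ is contained in an AF algebra with unit $p_x$. In such an algebra every isometry is unitary.

Let $v=p_x\xi p_y\in\mathcal V_x$. As $v\ne0$, some normalizer $n\in B_1$ has $p_xnp_y\neq0$. After scaling, $u=p_xn=np_y$ satisfies $uu^*=p_x$ and $u^*u=p_y$. Then
$$w=vu^*=p_x\xi n^*p_x\in p_xB_0p_x,\qquad w^*w=p_x,\qquad ww^*=vv^*.$$
So $vv^*=p_x$, and $\mathcal V_x=\{v\}$. It follows that from any $x\in X$ there is at most one path $\mu$ of each length, and $\mu\mu^*=p_x$. Therefore $p_xB_0p_x=\mathbb Cp_x$.

*The expectation.* Define states $\omega_x$ of $B_0$ by $p_xbp_x=\omega_x(b)p_x$. We finish with the standard unique-extension argument (compare [An]). A positive contractive functional on $B_0$ extending evaluation at $x$ takes the value $1$ on $p_x$, so it equals $\omega_x$. By weak\* compactness, $x\mapsto\omega_x$ is therefore continuous.

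Thus $P(b)(x)=\omega_x(b)$ defines a positive contractive $A$-bimodule map $B_0\to C_b(X)$ that fixes $A$. Since $B_0=AB_0$, its range is $C_0(X)$. ∎

**Remark.** The expectation axiom is not redundant for noncommutative $A$. Let
$$D=\{f\in C([0,1],M_2):f(0)\text{ is diagonal}\}.$$
Embed $A=D\oplus C[0,1]$ block diagonally in $C([0,1],M_3)$, and let $E$ be the upper right $2\times1$ block. Then $J=D$, and gauge-invariant uniqueness gives $\mathcal O_E=C([0,1],M_3)$.

The two slices $\{\xi\in E:\xi(0)\in\mathbb Ce_i\}$ span $E$, so $A$ is regular. A bimodule map $\phi$ on an ideal of $A$ has block diagonal range. For $\{i,j\}=\{1,2\}$, the element $e_{ii}\phi(a)e_{jj}=\phi(e_{ii}ae_{jj})$ vanishes at $0$, because $e_{ii}ae_{jj}$ lies in the ideal $C_0((0,1],M_2)$. So (Max) holds. But (b) fails, since an expectation $C([0,1],M_2)\to D$ would fix that essential ideal and hence be the identity.

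## 6. Proof of Corollary C

The algebra $C_b(Y)$ acts faithfully on $E$ by multiplication, and $\varphi(a)=a\circ r$.

Suppose $A$ is Cartan. Then $E\cong E(\sigma,L)$ with $\sigma$ topologically free, and $J=C_0(U)$ is spanned by charts. Put $Y_0=r^{-1}(U)$. Since $JE=E$, the space $C_c(Y_0)$ is dense in $E$, hence in each $L^2(\lambda_x)$. So $\lambda_x(Y\setminus Y_0)=0$.

For a chart $I$,
$$C_0(Y)\varphi(I)=\varphi(I)C_0(Y)\varphi(I)\subseteq\mathcal K(IE)=\varphi(I).$$
Thus $C_0(Y_0)=C_0(Y)\varphi(J)$ is an ideal of $\varphi(J)\subseteq\mathcal K(E)$. It acts nondegenerately on $E$, so it equals $\varphi(J)$. Therefore $r:Y_0\to U$ is a homeomorphism. For $a\in J$ and $b\in A$, the identity $a\xi b=(a\cdot(b\circ\sigma))\xi$ holds in $E(\sigma,L)$. It gives $s=\sigma\circ r$ on $Y_0$.

Conversely, suppose $Y_0$ is as stated, and let $\sigma=s\circ(r|_{Y_0})^{-1}$. Let $(h_\mu)$ be an increasing approximate unit of $C_0(Y_0)$ in $C_c(Y_0)$. For $f\in C_c(Y)$, the functions $x\mapsto\int|f|^2(1-h_\mu)^2d\lambda_x$ decrease to zero, uniformly by Dini's theorem. So $C_c(Y_0)$ is dense in $E$.

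Because $s|_{Y_0}$ is a local homeomorphism, $w(e)=\lambda_{s(e)}(\{e\})$ is positive and continuous on $Y_0$. The map $f\mapsto(\sqrt w f)\circ(r|_{Y_0})^{-1}$ identifies $E$ with $E(\sigma,L)$ for the trivial bundle $L$. Now apply Theorem B. ∎

If every $e\in Y$ is an atom of $\lambda_{s(e)}$, then $Y_0$ must equal $Y$. This gives two applications.

**Rational maps.** Take $Y=X$, $r=\mathrm{id}$, $s=R$ and $\lambda_y=\sum_{Rx=y}\deg_x(R)\,\delta_x$. The space $X$ is perfect and completely invariant. So $R|_X$ is topologically free, and it is a local homeomorphism exactly when $X$ contains no branch point. This is the main theorem of [I1].

**Iterated function systems.** Let $\gamma_1,\dots,\gamma_N$ be arbitrary continuous self-maps of a compact Hausdorff space $X$. Take $Y=\bigcup_i\{(\gamma_iy,y):y\in X\}$, with $r,s$ the two projections and $\lambda_y=\sum_i\delta_{(\gamma_iy,y)}$. Then $C(X)$ is Cartan if and only if $U=\bigcup_i\gamma_i(X)$ is open and there is a topologically free local homeomorphism $\sigma:U\to X$ with $\sigma\circ\gamma_i=\mathrm{id}$ for all $i$. None of the standing assumptions of [I2] is needed.

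## 7. Proof of Theorem D

Let $A=C_0(X)$ and $B=\mathcal O_R(X)$. Let $\mathbb X\subseteq X$ be the complement of the grand orbits of the periodic and critical points. It is dense and completely invariant. We use the following results of [I1, Sections 5 and 6].

* $B$ acts faithfully on $\ell^2(\mathbb X)$, with $A$ acting diagonally.
* $E^j$ consists of the operators $\rho_j(f)$, $f\in C_0(X)$, where $\rho_j(f)e_y=\sum_{R^jx=y}f(x)e_x$.
* $A$ is maximal abelian and contains an approximate unit of $B$.

Write $b(x,y)=\langle e_x,be_y\rangle$, and let $\mathcal N$ be the set of normalizers.

**Step 1: $C_r^*(G)\subseteq C^*(\mathcal N)$.** Each germ in $G$ is the restriction of a biholomorphic germ. Since $X$ is perfect, the identity theorem shows that the étale groupoid $G$ is Hausdorff.

Each germ $g$ satisfies $R^i\circ g=R^j$ for some $i,j$, so $\mathbb X$ is $G$-invariant. If $g$ fixes $y\in\mathbb X$, then $i=j$ and $R^i$ is injective near $y$, so $g$ is trivial. The natural representation of $C_c(G)$ on $\ell^2(\mathbb X)$ is therefore a direct sum of regular representations. Since $\mathbb X$ is dense, it extends faithfully to $C_r^*(G)$.

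The image is spanned by the operators $u_{g,f}:e_y\mapsto f(y)e_{g(y)}$, where $g$ is a composite of generators and their inverses, and $f\in C_c(\operatorname{dom}g)$. These operators normalize $A$. To see that they lie in $B$, it suffices to treat two cases, since the others are products of these and their adjoints.

If $g=(R|_V)^{-1}$, then $u_{g,f}=\rho_1(1_V\cdot(f\circ R))$. If $g=\tau_c$, defined on a small $\tau_c$-invariant neighbourhood of $c$, then
$$u_{g,f}=\rho_1(\chi)\rho_1(\bar f)^*-f,$$
where $\chi\in C_c(\operatorname{dom}\tau_c)$ equals $1$ on $\operatorname{supp}f\cup\tau_c(\operatorname{supp}f)$.

**Step 2: the germs of a homogeneous normalizer.** By [Ku], a normalizer $n$ induces a homeomorphism $\alpha:\{n^*n>0\}\to\{nn^*>0\}$ with
$$(n^*an)(y)=a(\alpha y)\,(n^*n)(y)\qquad(a\in A).$$
For $y\in\mathbb X\cap\operatorname{dom}\alpha$, it follows that $\alpha y\in\mathbb X$ and that $ne_y$ is a multiple of $e_{\alpha y}$ of norm $(n^*n)(y)^{1/2}$.

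We claim that if $n\in B_k$ with $k\ge0$, then every germ of $\alpha$ lies in $G$. Fix $y_0\in\operatorname{dom}\alpha$ and put $x_0=\alpha y_0$. Multiplying $n$ on the right by an element of $A$, we may assume $n^*n=1$ near $y_0$. Define the *level*
$$\ell(x,y)=\min\{j\geq0:R^{j+k}x=R^jy\}\in\{0,1,\dots,\infty\}.$$

Choose a finite sum $b$ of operators $\rho_{j+k}(f)\rho_j(h)^*$ with $\|n-b\|<1/4$. Such an operator has $(x,y)$-entry $f(x)\overline{h(y)}$ if $\ell(x,y)\le j$, and $0$ otherwise. Hence
$$b(x,y)=F_{\ell(x,y)}(x,y)$$
for continuous functions $F_l$ on $X\times X$, with $F_l=0$ for large $l$ and for $l=\infty$.

Choose a neighbourhood $V\times W$ of $(x_0,y_0)$ such that $n^*n=1$ on $W$ and $|F_l-F_l(x_0,y_0)|<1/4$ on $V\times W$ for all $l$. Let $(x,y)\in(V\times W)\cap\mathbb X^2$. Then $|n(x,y)|$ is $1$ if $x=\alpha y$ and $0$ otherwise, and it differs from $|F_{\ell(x,y)}(x_0,y_0)|$ by less than $1/2$. Thus
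$$x=\alpha y\iff\ell(x,y)\in S,\tag{6}$$
where $S=\{l:|F_l(x_0,y_0)|>1/2\}$ is finite.

Choose $y_i\in\mathbb X$ converging to $y_0$ such that $\ell(\alpha y_i,y_i)$ has a constant value $l\in S$. By continuity, $\ell(x_0,y_0)\le l$. Put
$$d=\deg_{x_0}R^{l+k},\qquad d'=\deg_{y_0}R^l.$$
If $\ell(x_0,y_0)<l$, put $d_-=\deg_{x_0}R^{l+k-1}$ and $d'_-=\deg_{y_0}R^{l-1}$. Otherwise put $d_-=d'_-=0$.

For $y\in\mathbb X$ close to $y_0$, the equation $R^{l+k}x=R^ly$ has exactly $d$ solutions near $x_0$. They are distinct and lie in $\mathbb X$, because $\mathbb X$ is completely invariant and contains no critical point. Exactly $d_-$ of them have level less than $l$. By (6), the other $d-d_-$ all equal $\alpha y$, and for $y=y_i$ there is at least one. So $d-d_-=1$. Counting in the other variable and using injectivity of $\alpha$ gives $d'-d'_-=1$.

If $\ell(x_0,y_0)=l$, then $d=d'=1$. Near $y_0$ we get $\alpha=(R^{l+k})^{-1}\circ R^l$, first on $\mathbb X$ and then by continuity. This germ lies in $G_0$.

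Otherwise, put $c=R^{l+k-1}x_0=R^{l-1}y_0$ and $e=\deg_cR$. Then $d=ed_-$ and $d'=ed'_-$. So $e=2$ and $d_-=d'_-=1$. For $y\in\mathbb X$ near $y_0$, the points $R^{l+k-1}(\alpha y)$ and $R^{l-1}y$ are distinct, lie near $c$, and have the same image under $R$. Hence
$$\alpha=(R^{l+k-1})^{-1}\circ\tau_c\circ R^{l-1}$$
near $y_0$. This germ lies in $G$, which proves the claim.

**Step 3: $C^*(\mathcal N)\subseteq C_r^*(G)$.** By Lemma 3.1, the Fourier components of a normalizer are normalizers. After taking adjoints, it therefore suffices to treat $n\in\mathcal N\cap B_k$ with $k\geq0$.

By Step 2 and partitions of unity, $n$ is a limit of sums of elements $nf$, where $f$ has compact support in an open set on which $\alpha$ equals a composite $g$ of generators and inverses. Put $u=u_{g,h}$, with $h=1$ on $\operatorname{supp}f$. Then $u^*nf\in B$ is diagonal, so it lies in $A$ because $A$ is maximal abelian. Hence $nf=u(u^*nf)\in C^*_r(G)$.

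Thus $C^*(\mathcal N)=C_r^*(G)$. In this algebra $A$ is regular and maximal abelian, and the canonical expectation is faithful, so $A$ is Cartan. Any intermediate algebra in which $A$ is regular is generated by normalizers, so it lies in $C^*(\mathcal N)$.

Finally, every germ in $G_0$ has the form $(R^i)^{-1}\circ R^j$, with $R^j$ unbranched at its source and $R^i$ unbranched at its range. If the source and range are a critical point $c$, this forces $i=j=0$. So the germ of $\tau_c$ at $c$ is not in $G_0$. Hence $G=G_0$ exactly when $X$ has no critical point of local degree $2$. Since $G_0$ is open in $G$ and elements of $C_r^*(G_0)$ vanish off $G_0$ as functions on $G$, the same criterion decides whether $C_r^*(G)=C_r^*(G_0)$. ∎
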